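# An elementary proof of the minimax bounds for classification by sparse logistic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the upper and lower bounds of Abramovich and Grinshtein for the misclassification excess risk in sparse logistic regression with fixed design, with and without the low-noise condition. The upper bounds follow from one concavity inequality and one exponential moment of the log-likelihood ratio. No oracle inequality, calibration theorem or empirical process theory is needed. The argument keeps the original penalty constant and applies to every design matrix. It also covers the unrestricted maximum likelihood estimator, whose Kullback–Leibler risk can be infinite.

## 1 Introduction

Logistic regression classifies a feature vector $\mathbf x\in\mathbb R^d$ by the sign of $\widehat\beta^t\mathbf x$, where $\widehat\beta$ is fitted to $n$ labelled observations. When $d$ is large, the features must be selected as well. Abramovich and Grinshtein (2019), hereafter AG, select them by maximum likelihood with a complexity penalty. Their main result (Theorems 1–4 and Corollary 1) is that this classifier adaptively attains the minimax excess risk over $d_0$-sparse models for the worst fixed design. The rate is $\sqrt{d_0\ln(de/d_0)/n}$, and it improves to $d_0\ln(de/d_0)/(nh)$ under a sufficiently large margin $h$.

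AG obtain the upper bounds from two general results. The first is the Kullback–Leibler oracle inequality of Abramovich and Grinshtein (2016), which extends the model selection theory of Birgé and Massart (2001) to generalized linear models. The second is the calibration theory of Zhang (2004) and Bartlett, Jordan and McAuliffe (2006). The lower bounds use a version of Assouad's lemma and a separate treatment of three ranges of $h$.

The oracle inequality concerns a *restricted* maximum likelihood estimator (MLE), whose fitted logits are confined to a bounded interval. Kwemou, Taupin and Tocquet (2015) and Abramovich, Grinshtein and Levy (2021) impose similar restrictions. The estimator defined in AG is *unrestricted*. It can fit probabilities $0$ or $1$, and then its Kullback–Leibler risk is infinite. For the unrestricted log-likelihood ratio in dimension $k$, Chardon, Pathak and Zhivotovskiy (2026) use hyperplane arrangements to obtain a bound of order $k\ln(en/k)$. This is sharp for $k\ge3$ when the true probabilities are arbitrary, but it is too large for the penalty of AG.

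In this note we bound the squared error of the fitted probabilities directly, by evaluating the likelihood at a point between the estimate and the truth. Both upper bounds then follow at once. The only probabilistic input is Lemma 1, an exponential moment bound for a single subspace. For the restricted MLE it takes a few lines, so the entire proof of the upper bounds fits on a page (Appendices A1 and B1). For the unrestricted MLE, for which we know of no earlier complete proof, we establish the lemma by an elementary change of measure. The lower bounds use the design of AG and one two-point calculation valid for all $h$. We do not treat the extensions in AG to Slope and to random design.

Section 2 describes the classifier and states the lemma. Sections 3 and 4 give the risk bounds without and with the low-noise condition, numbered as in AG. The proofs are collected in the Appendix.

## 2 Notation and preliminaries

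We observe independent labels
$$
Y_i\sim Bin(1,p_i),\qquad \theta_i=\ln\frac{p_i}{1-p_i}=\beta^t\mathbf x_i,\qquad i=1,\dots,n. \tag{1}
$$
The deterministic vectors $\mathbf x_i\in\mathbb R^d$ are the rows of an arbitrary matrix $X$ of rank $r\ge1$. With $b(t)=\ln(1+e^t)$, the log-likelihood of a vector of logits $z\in\mathbb R^n$ is $\ell(z)=\sum_i\{Y_iz_i-b(z_i)\}$. We write $\|\cdot\|$ for the Euclidean norm and $\|\beta\|_0$ for the number of nonzero entries of $\beta$.

**Assumption (A).** *For some $0<\delta<1/2$, every $p_i$ lies in $[\delta,1-\delta]$.*

For a model $M\subseteq\{1,\dots,d\}$ with $|M|\le r$, let $\widehat\beta_M$ maximize $\ell(X\widetilde\beta)$ over vectors $\widetilde\beta$ supported in $M$. The restricted MLE also requires $|\widetilde\beta^t\mathbf x_i|\le\ln\frac{1-\delta}{\delta}$ for all $i$. Our results hold for both versions.

The selected model $\widehat M$ maximizes $\ell(X\widehat\beta_M)-Pen(|M|)$, where
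$$
Pen(k)=c\,k\ln\frac{de}{k}\quad(1\le k<r),\qquad Pen(r)=c\,r,\qquad c=\frac{c_0}{\delta(1-\delta)},\quad c_0\ge4. \tag{2}
$$
The empty model may be admitted, with $Pen(0)=0$. Put
$$
\widehat\theta=X\widehat\beta_{\widehat M},\qquad \widehat p_i=b'(\widehat\theta_i),\qquad \widehat\eta(\mathbf x_i)=I\{\widehat p_i\ge1/2\}.
$$
If the supremum of the likelihood is not attained, we use that supremum in the selection criterion and take for $\widehat p$ a limit of the fitted probabilities along a maximizing sequence.

The Bayes classifier is $\eta^*(\mathbf x)=I\{\beta^t\mathbf x\ge0\}$. The misclassification excess risk of a classifier $\widetilde\eta$, for new labels at the design points, is
$$
\mathcal E_X(\widetilde\eta,\eta^*)=\frac1n\sum_{i=1}^n|2p_i-1|\,P\big(\widetilde\eta(\mathbf x_i)\ne\eta^*(\mathbf x_i)\big). \tag{3}
$$

The following lemma controls how much likelihood can be gained by fitting noise.

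**Lemma 1.** *Let Assumption (A) hold and put $\lambda=\delta(1-\delta)/2$. For a linear subspace $S\subseteq\mathbb R^n$, let $\Lambda(S)=\sup_{u\in S}\{\ell(\theta+u)-\ell(\theta)\}$. Then*
$$
E\,e^{\lambda\Lambda(S)}\le2^{\dim S}.
$$

## 3 Misclassification excess risk bounds

For $1\le d_0\le d$ write
$$
L=d_0\ln\frac{de}{d_0},\qquad D=\min(L,r).
$$

**Theorem 1.** *In model (1), let $\|\beta\|_0\le d_0$ and let Assumption (A) hold. With the penalty (2),*
$$
E\|\widehat p-p\|^2\le14\,cD
\qquad\text{and}\qquad
\mathcal E_X(\widehat\eta,\eta^*)\le8\sqrt{c_0}\,\sqrt{\frac1{\delta(1-\delta)}\,\frac Dn}.
$$

Since $\widehat\eta$ does not depend on $d_0$, this holds for all sparsity levels simultaneously. The order cannot be improved uniformly over designs.

**Theorem 2.** *If $2\le d_0\log_2(2d/d_0)\le n$, there is a design $X_0\in\mathbb R^{n\times d}$ such that*
$$
\inf_{\widetilde\eta}\sup_{\|\beta\|_0\le d_0}\mathcal E_{X_0}(\widetilde\eta,\eta^*)\ge\frac3{1024}\sqrt{\frac Ln}.
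$$

This is Theorem 4 below with $h=0$ and $\kappa=1/4$. Taking $\kappa=(1-2\delta)/4$ there keeps the least favourable distributions within Assumption (A), which gives the minimax rate.

**Corollary 1.** *Fix $\delta$ and $c_0$, and let $\beta$ range over the $d_0$-sparse vectors satisfying Assumption (A). For $2\le d_0\log_2(2d/d_0)\le n$,*
$$
\sup_X\inf_{\widetilde\eta}\sup_\beta\mathcal E_X(\widetilde\eta,\eta^*)\asymp\sqrt{\frac{d_0\ln(de/d_0)}n},
$$
*and $\widehat\eta$ attains this order for all such $d_0$.*

## 4 Tighter risk bounds under low noise

**Assumption (B).** *For some $0\le h<1/2$, every $p_i$ satisfies $|p_i-1/2|\ge h$.*

**Theorem 3.** *Under the conditions of Theorem 1 and Assumption (B),*
$$
\mathcal E_X(\widehat\eta,\eta^*)\le\min\left(8\sqrt{\frac{cD}n},\ \frac{28\,cD}{nh}\right).
$$

**Theorem 4.** *Let $2\le d_0\log_2(2d/d_0)\le n$, $0\le h<1/2$ and $0<\kappa\le1/4$. There is a design $X_0\in\mathbb R^{n\times d}$ such that*
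$$
\inf_{\widetilde\eta}\sup_\beta\mathcal E_{X_0}(\widetilde\eta,\eta^*)\ge\frac{3\kappa^2}{64}\,(1-4h^2)\,\min\left(\sqrt{\frac Ln},\ \frac L{nh}\right),
$$
*where the supremum is over $d_0$-sparse $\beta$ with $h\le|p_i-1/2|\le\max(h,\kappa)$ for all $i$.*

These theorems give Theorems 3 and 4 of AG and make their unspecified constants $C_1$ and $C_2$ explicit. The next two remarks, which the proofs do not use, explain how those constants must depend on the parameters.

**Remark 1.** AG assume $h\le|p_i-1/2|\le\Delta$, so that $\delta=1/2-\Delta$. They write the upper bound as
$$
C_1\min\left(\sqrt{\frac{\rho D}n},\ \frac{\rho D}{nh}\right),\qquad \rho=\frac{1-4h^2}{1-4\Delta^2}\ge1.
$$
Theorem 3 gives this with $C_1=28c$. Since $c=4c_0\rho/(1-4h^2)$, it also gives a $C_1$ depending on $c_0$ alone when $h$ stays away from $1/2$.

No $C_1$ depending on $c_0$ alone works for all $h$. Take $d=d_0=2$, with half of the rows equal to $(1,0)$ and half to $(0,1)$. Let all $p_i=2\delta$ and $h=1/2-2\delta$, so that $\rho\le2$. For fixed $n$ and small enough $\delta$, the penalty forces $|\widehat M|\le1$. Half of the points then have fitted logit zero and receive the label $1$. The excess risk is at least $1/2-2\delta$, whereas $\rho D/(nh)=O(1/n)$.

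**Remark 2.** With $\kappa=1/4$, Theorem 4 gives $C_2=3(1-4h^2)/1024$. The constant must vanish as $h\to1/2$, because copying an observed label at each design point has excess risk at most $1/2-h$.

## Appendix

### Appendix A: Proof of Lemma 1

Part A1 suffices for the restricted MLE. Part A2 proves the lemma in full and does not rely on A1.

#### A1: Restricted likelihood

For the restricted MLE, Appendix B1 needs the supremum in $\Lambda(S)$ only over those $u$ with $\max_i|\theta_i+u_i|\le\ln\frac{1-\delta}\delta$. On this range $b''\ge2\lambda$. Let $\xi=Y-p$, and let $\Pi$ be the orthogonal projection onto $S$. Then
$$
\ell(\theta+u)-\ell(\theta)\le\xi^tu-\lambda\|u\|^2\le\frac{\|\Pi\xi\|^2}{4\lambda}.
$$
As in Hsu, Kakade and Zhang (2012), introduce an independent standard Gaussian vector $\zeta$. Hoeffding's bound $Ee^{w^t\xi}\le e^{\|w\|^2/8}$ gives
$$
Ee^{\|\Pi\xi\|^2/4}=Ee^{\xi^t\Pi\zeta/\sqrt2}\le Ee^{\|\Pi\zeta\|^2/16}=(8/7)^{(\dim S)/2}\le2^{\dim S}.\qquad\square
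$$

#### A2: Unrestricted likelihood

We replace each term of the log-likelihood by a random concave function with a single kink. The maximizer of their sum sits at no more than $\dim S$ kinks. A change of measure then costs a factor $2$ for each of those observations and nothing for the others. Decomposing a random linear program according to its active constraints is a classical device; see Koenker and Bassett (1978) and Dyer, Frieze and McDiarmid (1986).

*Step 1. One observation.* Drop the index $i$ and write $q=1-p$, $v=pq$ and $a=p-\lambda$. We have $\lambda\le v/2$, and hence $a\ge\lambda$. To a label $Y$ and a threshold $T$ attach the concave function
$$
f(u)=\int_0^u\big(Y-I\{T<t\}\big)\,dt .
$$
We construct two laws $P$ and $Q$ of $(Y,T)$, with $Y\sim Bin(1,p)$ under $P$, such that for all $u\in\mathbb R$ and $s\in\{-1,0,1\}$,
$$
E_P[f(u)\mid Y]\ge Yu-\ln(q+pe^u), \tag{4}
$$
$$
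e^{\lambda f(T)}\,dP\le2\,dQ, \tag{5}
$$
$$
E_P\big[e^{\lambda f(u)}I\{f'(u)=s\}\big]\le Q\big(f'(u)=s\big). \tag{6}
$$

The joint densities at $T=t>0$ are as follows.

| | $Y=1$ | $Y=0$ |
|---|---|---|
| $P$ | $vp\,e^{-pt}$ | $q^2a\,e^{-at}$ |
| $Q$ | $(vp-\lambda v)\,e^{-at}$ | $(q^2a-\lambda v)\,e^{-at}$ |

In addition, $Q$ puts mass $\lambda v/a$ at $(Y,T)=(0,+\infty)$, where $f\equiv0$. Both laws thus give mass $v$ to $\{Y=1,T>0\}$ and mass $q^2$ to $\{Y=0,T>0\}$.

On $\{T<0\}$, define both laws by the reflection $(Y,T,p)\mapsto(1-Y,-T,q)$. Their total mass is $2v+q^2+p^2=1$, and $P(Y=1)=v+p^2=p$. The reflection, combined with $u\mapsto-u$, preserves $f(u)$ and the right side of (4). It therefore suffices to check (5) for $T>0$, and (4) and (6) for $u\ge0$.

To get (4), note that $q+pe^t\ge e^{pt}$ by convexity, and integrate over $0<t<u$ the inequality
$$
P(T>t\mid Y)\ge qe^{-pt}\ge\frac q{q+pe^t}.
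$$

For (5), we have $f(T)=YT$ when $T>0$. In each column of the table, the density of $Q$ is therefore that of $e^{\lambda f(T)}dP$ minus $\lambda ve^{-at}$. This removes at most half, since $2\lambda\le p$ and $q^2a-2\lambda v=q\{v-\lambda(1+p)\}\ge0$. In particular, $Q$ is nonnegative.

For (6), put $J=\int_0^u\lambda ve^{-at}\,dt$ and consider the three slopes.

* The slope is $1$ on $\{Y=1,T>u\}$. There $f(u)=u$, and both sides equal $ve^{-au}$.
* The slope is $0$ on $\{Y=1,T<0\}$, $\{Y=1,0<T<u\}$ and $\{Y=0,T>u\}$, where $f(u)$ equals $0$, $T$ and $0$ respectively. These events contribute $0$, $J$ and $-J$ to the left side minus the right side.
* The slope is $-1$ on $\{Y=0,0<T<u\}$, where $f(u)\le0$, and on $\{Y=0,T<0\}$, where $f(u)=-u$. The left side minus the right side is at most $J-v(1-e^{-\lambda u})=\lambda v\int_0^u(e^{-at}-e^{-\lambda t})\,dt\le0$.

*Step 2. Change of measure.* Take independent pairs $(Y_i,T_i)$ as in Step 1 with $p=p_i$, and let $P$ and $Q$ now denote the product laws. The function $F(u)=\sum_if_i(u_i)$ is concave, piecewise linear and bounded above, so it attains its maximum on $S$. Let $\widehat u$ be the maximizer of smallest norm, and put
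$$
\widehat B=\{i:\widehat u_i=T_i\}.
$$
Under $P$ we have $|\widehat B|\le\dim S$ almost surely. Indeed, if $|B|>\dim S$, then $\{(u_i)_{i\in B}:u\in S\}$ is a proper subspace of $\mathbb R^B$, while $(T_i)_{i\in B}$ has a density.

The right sides of (4) add up to $\ell(\theta+u)-\ell(\theta)$. Hence $\Lambda(S)\le E_P[F(\widehat u)\mid Y]$, and Jensen's inequality gives
$$
Ee^{\lambda\Lambda(S)}\le\sum_{|B|\le\dim S}E_P\big[e^{\lambda F(\widehat u)}I\{\widehat B=B\}\big]. \tag{7}
$$

Fix $B$ and the values $Z_B=(Y_i,T_i)_{i\in B}$. Consider the affine space $A=\{u\in S:u_i=T_i\text{ for }i\in B\}$. If it is empty, then $\widehat B\ne B$. Otherwise let $u^B$ be its shortest vector, which depends on $Z_B$ only. Under both laws, $T_i\ne u_i^B$ for all $i\notin B$ almost surely. On that event we have two facts.

(i) *$\widehat B=B$ if and only if $\widehat u=u^B$.* The "if" part is clear. Conversely, if $\widehat B=B$, then $F$ is affine on $A$ near its maximizer $\widehat u$, and so it is constant there. Thus $\widehat u$ is a local minimum of the norm on $A$, which forces $\widehat u=u^B$.

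(ii) *Whether $\widehat u=u^B$ depends on the pairs outside $B$ only through the slopes $s_i=f_i'(u_i^B)$.* By concavity of $F$ and convexity of the norm, a point is the shortest maximizer on $S$ as soon as it is so in some neighbourhood. Near $u^B$, these slopes and $Z_B$ determine $F$ up to an additive constant.

Given $Z_B$, the event $\{\widehat B=B\}$ therefore has the form $\{(s_i)_{i\notin B}\in\Sigma\}$, with the same set $\Sigma$ under $P$ and $Q$. By independence and (6),
$$
\begin{aligned}
E_P\big[e^{\lambda F(\widehat u)}I\{\widehat B=B\}\mid Z_B\big]
&=\prod_{i\in B}e^{\lambda f_i(T_i)}\ \sum_{s\in\Sigma}\ \prod_{i\notin B}E_P\big[e^{\lambda f_i(u_i^B)}I\{f_i'(u_i^B)=s_i\}\mid Z_B\big]\\
&\le\prod_{i\in B}e^{\lambda f_i(T_i)}\ Q(\widehat B=B\mid Z_B).
\end{aligned}
$$
Integrating over $Z_B$ with (5) bounds the term of (7) indexed by $B$ by $2^{|B|}Q(\widehat B=B)$. The events $\{\widehat B=B\}$ are disjoint, so the sum is at most $2^{\dim S}$. $\square$

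### Appendix B: Proofs of the risk bounds

#### B1: Proof of Theorems 1 and 3

If $L<r$, let $M_0$ be a model of size $d_0$ containing the support of $\beta$. Otherwise let $M_0$ consist of $r$ linearly independent columns. In both cases $\theta$ lies in the span of the columns in $M_0$, with $Pen(|M_0|)=cD$ and $1\le|M_0|\le D$. The definition of $\widehat M$ gives
$$
\ell(\widehat\theta)-\ell(\theta)\ge Pen(|\widehat M|)-cD. \tag{8}
$$
For $|M|<r$, let $S_M$ be the span of the columns in $M\cup M_0$. For all $M$ of size $r$, let $S_M$ be the column space of $X$. Then $\widehat\theta-\theta\in S_{\widehat M}$ and $\dim S_M\le|M|+D$.

Since $b''\le1/4$, we have Pinsker's inequality in the form
$$
b(y)-b(x)-b'(x)(y-x)\ge4\int_x^y\{b'(t)-b'(x)\}\,b''(t)\,dt=2\{b'(y)-b'(x)\}^2 .
$$
Put $\widetilde\theta=0.9\,\widehat\theta+0.1\,\theta$ and $\widetilde p_i=b'(\widetilde\theta_i)$. Apply the inequality at $x=\widetilde\theta_i$ with $y=\widehat\theta_i$ and $y=\theta_i$, using the weights $0.9$ and $0.1$. The linear terms cancel, and
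$$
\ell(\widetilde\theta)-0.9\,\ell(\widehat\theta)-0.1\,\ell(\theta)\ge1.8\,\|\widehat p-\widetilde p\|^2+0.2\,\|p-\widetilde p\|^2\ge0.18\,\|\widehat p-p\|^2 .
$$
Since $\ell(\widetilde\theta)-\ell(\theta)\le\Lambda(S_{\widehat M})$, it follows from (8) that
$$
0.18\,\|\widehat p-p\|^2\le0.9\,cD+R,\qquad R=\max_M\{\Lambda(S_M)-0.9\,Pen(|M|)\}. \tag{9}
$$
If the MLE is not attained, (9) follows by passing to the limit along the maximizing sequence.

Now bound the maximum in $e^{\lambda R}$ by a sum, in which the models of size $r$ together give a single term. Lemma 1, $\lambda c\ge2$ and $\binom dk\le(de/k)^k$ yield
$$
Ee^{\lambda R}\le2^D\left\{1+\sum_{k=1}^{r-1}\binom dk2^k\Big(\frac{de}k\Big)^{-1.8k}+2^re^{-1.8r}\right\}\le2^D\sum_{k\ge0}(2e^{-0.8})^k\le10\cdot2^D .
$$
By Jensen's inequality, $ER\le D\ln(20)/\lambda\le1.5\,cD$. Hence (9) gives $E\|\widehat p-p\|^2\le14\,cD$.

We finish with the usual plug-in argument (Devroye, Györfi and Lugosi, 1996, Chapter 2). If $\widehat\eta(\mathbf x_i)\ne\eta^*(\mathbf x_i)$, then $1/2$ lies between $\widehat p_i$ and $p_i$, so $|\widehat p_i-p_i|\ge|p_i-1/2|\ge h$. On this event $|2p_i-1|$ is at most $2|\widehat p_i-p_i|$, and for $h>0$ it is also at most $2(\widehat p_i-p_i)^2/h$. By (3) and the Cauchy–Schwarz inequality,
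$$
\mathcal E_X(\widehat\eta,\eta^*)\le\min\left(2\sqrt{\frac{E\|\widehat p-p\|^2}n},\ \frac{2E\|\widehat p-p\|^2}{nh}\right),
$$
which proves both theorems. $\square$

#### B2: Proof of Theorems 2 and 4

We use the block matrix of AG and the hypercube scheme that they adapt from Massart and Nédélec (2006).

Let $k=\lfloor\log_2(2d/d_0)\rfloor$ and $V=d_0k$. Then $2\le V\le n$ and $V\ge L/2$. Let $K$ be the $k\times2^{k-1}$ matrix whose columns are all the sign vectors with first entry $1$. Form a $V\times d$ matrix $W$ by placing $d_0$ copies of $K$ along the diagonal and padding with zero columns. Every $\sigma\in\{\pm1\}^V$ equals $W\beta_\sigma$ for a $d_0$-sparse vector $\beta_\sigma$, obtained by choosing one signed column in each block.

Set
$$
\gamma=\max\big(h,\ \kappa\sqrt{V/n}\big),\qquad m=\max\big(1,\ \lfloor\kappa^2/\gamma^2\rfloor\big),
$$
so that $\kappa^2/(2\gamma^2)\le m\le n/V$. Let $X_0$ contain $m$ copies of each row of $W$, completed to $n$ rows by further copies of the last one. Draw $\sigma$ uniformly and take $\beta=\beta_\sigma\ln\frac{1+2\gamma}{1-2\gamma}$. The labels in group $j$ then have success probability $1/2+\sigma_j\gamma$. This is admissible, since $h\le\gamma\le\max(h,\kappa)$.

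At a point of group $j<V$, any classifier is a test of $\sigma_j$. The labels in the other groups are independent of $\sigma_j$ and of the labels in group $j$. With $P_\pm=Bin(1,1/2\pm\gamma)^{\otimes m}$, the average error of the test is therefore at least
$$
\frac12\sum_y\min\{P_+(y),P_-(y)\}\ge\frac14\Big(\sum_y\sqrt{P_+(y)P_-(y)}\Big)^2=\frac14(1-4\gamma^2)^m\ge\frac3{16}(1-4h^2).
$$
The first inequality is Le Cam's, and follows from Cauchy–Schwarz. For the last one, either $\gamma\le\kappa$ and $4m\gamma^2\le4\kappa^2\le1/4$, or else $\gamma=h$ and $m=1$.

By (3), the excess risk averaged over $\sigma$ is at least
$$
\frac{m(V-1)}n\cdot2\gamma\cdot\frac3{16}(1-4h^2)\ge\frac{3\kappa^2}{32}(1-4h^2)\frac V{n\gamma}\ge\frac{3\kappa^2}{64}(1-4h^2)\min\left(\sqrt{\frac Ln},\ \frac L{nh}\right).\qquad\square
$$
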